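\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,a4wide}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Operators of large Szlenk index]{Operators of large Szlenk index on Banach spaces of continuous functions on ordinal intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B03, 47B38; Secondary 46B26, 46E15, 46H10, 47L20}

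\begin{abstract}
For an ordinal $\xi$, let $E_\xi$ be the $c_0$-direct sum of the spaces $C[0,\beta]$ for $\beta<\xi$. Suppose that $\xi=\omega^\xi$, as is the case for every uncountable cardinal. We prove that an operator from a quotient of any $C[0,\lambda]$ into an arbitrary Banach space fixes a copy of $E_\xi$ if and only if its Szlenk index exceeds $\xi$. When the codomain embeds in some $C[0,\lambda']$, this happens precisely when the identity operator on $E_\xi$ factors through the operator. Kania and Laustsen obtained these equivalences for $\xi=\omega_1$ and two particular spaces. We also show that Bourgain's theorem on operators of large Szlenk index is optimal at every countable level. Consequently, for countable $\alpha$, every surjective operator on $C[0,\omega^{\omega^\alpha}]$ fixes a copy of that space if and only if $\alpha\le1$ or $\alpha=\omega^\alpha$.
\end{abstract}
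\maketitle

\section{Introduction and statement of main results}
\noindent
This paper is concerned with the subspaces that an operator on $C[0,\lambda]$ must preserve when its Szlenk index is large. Here $\lambda$ is an arbitrary ordinal, and $[0,\lambda]$ carries the order topology. The relevant subspaces turn out to be the copies of
\[ E_\xi=\Bigl(\bigoplus_{\beta<\xi}C[0,\beta]\Bigr)_{c_0}. \]
We use the following terminology, in which $T\colon X\to Y$ is a bounded, linear operator and $E$ is a Banach space:
\begin{itemize}
\item $T$ \emph{fixes a copy} of $E$ if $TR$ is bounded below for some operator $R\colon E\to X$;
\item the identity operator $I_E$ \emph{factors through} $T$ if $I_E=STR$ for some operators $R$ and $S$;
\item $\Sz(T)$ is the \emph{Szlenk index} of $T$, whose definition is recalled in Section~\ref{sec2};
\item an ordinal $\xi$ is an \emph{epsilon number} if $\xi=\omega^\xi$. Every uncountable cardinal, regular or singular, is an epsilon number.
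\end{itemize}

Two earlier theorems motivate our work. Bourgain~\cite{Bo} proved that, for countable $\alpha$, an operator $T$ defined on a $C(K)$-space with $\Sz(T)>\omega^\alpha$ fixes a copy of $C[0,\omega^{\omega\cdot\alpha}]$. Kania and Laustsen \cite[Theorem~1.1]{KL} combined this with a complementation theorem of Pe\l czy\'nski~\cite{Pe} to treat operators $T\colon X\to Y$ with $X,Y\in\{C_0[0,\omega_1),E_{\omega_1}\}$. They showed that $\Sz(T)$ is uncountable if and only if $T$ fixes a copy of $E_{\omega_1}$, if and only if $I_{E_{\omega_1}}$ factors through $T$. (Their space $C_0(L_0)$ is isometric to $E_{\omega_1}$.)

Our main result replaces $\omega_1$ with any epsilon number, admits ordinal intervals of any length and, as far as fixing copies is concerned, places no restriction on the codomain.

\begin{theorem}\label{main}
Let $\xi$ be an epsilon number, let $X$ be a quotient of $C[0,\lambda]$ for some ordinal $\lambda$, and let $T$ be an operator from $X$ into a Banach space $Y$. Consider the conditions:
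\begin{itemize}
\item[\textup{(a)}] $T$ fixes a copy of $E_\xi$;
\item[\textup{(b)}] the identity operator on $E_\xi$ factors through $T$;
\item[\textup{(c)}] $\Sz(T)>\xi$.
\end{itemize}
Then \textup{(a)} and \textup{(c)} are equivalent. If $Y$ embeds isomorphically in $C[0,\lambda']$ for some ordinal $\lambda'$, then all three conditions are equivalent.
\end{theorem}

This contains the theorem of Kania and Laustsen, because their two spaces are complemented in $C[0,\omega_1]$ and no Szlenk index equals $\omega_1$. For countable $\xi$, the equivalence of (a) and (c) follows from Bourgain's theorem. For $\xi>\omega_1$, however, the summands of $E_\xi$ are eventually non-separable, so the theorems of Bourgain and Pe\l czy\'nski cannot produce them. We therefore prove the following non-separable counterparts of both.

\begin{theorem}\label{general}
Let $\xi=\omega^{\omega^\gamma}$ for some ordinal $\gamma\ge1$, and let $\lambda$ be an ordinal.
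\begin{enumerate}
\item Each operator $T$ from $C[0,\lambda]$ into a Banach space with $\Sz(T)>\xi$ fixes a copy of $E_\xi$.
\item The identity operator on $E_\xi$ factors through each isomorphic embedding of $E_\xi$ in $C[0,\lambda]$.
\end{enumerate}
\end{theorem}

It is natural to ask whether epsilon numbers are really needed in Theorem~\ref{main}. For countable $\alpha$, the space $C[0,\omega^{\omega^\alpha}]$ is isomorphic to $E_{\omega^{\omega^\alpha}}$, and every surjective operator on it has Szlenk index $\omega^{\alpha+1}$ by a theorem of Samuel~\cite{Sa}. Such an operator fixes a copy of the space if $\alpha=0$ (a classical property of $c_0$), if $\alpha=1$ (Alspach~\cite{A78}), or if $\alpha$ is an epsilon number (Bourgain). Extending his example in~\cite{A81} and examples of Gasparis, Alspach~\cite{A97} showed that it need not do so when $\zeta<\alpha<\zeta\cdot\omega$ for some $\zeta\ge1$, that is, when $\alpha\ge2$ is not a power of $\omega$. Our next theorem covers the remaining ordinals, the first of which is $\alpha=\omega$; we know of no earlier treatment of them.

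\begin{theorem}\label{sharp}
For each countable ordinal $\alpha\ge1$, there is a surjective operator on $C[0,\omega^{\omega^\alpha}]$ which does not fix a copy of $C[0,\omega^{\omega\cdot\alpha\cdot\omega}]$.

Consequently, for countable $\alpha$, every surjective operator on $C[0,\omega^{\omega^\alpha}]$ fixes a copy of this space if and only if $\alpha\le1$ or $\alpha$ is an epsilon number.
\end{theorem}

In the classification of Bessaga and Pe\l czy\'nski~\cite{BP}, the isomorphism class of $C[0,\omega^{\omega\cdot\alpha\cdot\omega}]$ is the immediate successor of that of $C[0,\omega^{\omega\cdot\alpha}]$. Hence Bourgain's theorem cannot be improved for any countable $\alpha\ge1$.

Finally, Theorem~\ref{main} extends the conclusions of \cite[Corollaries~1.2 and~1.3]{KL} about $E_{\omega_1}$.

\begin{corollary}\label{cor}
Let $\xi$ be an epsilon number. The operators on $E_\xi$ which do not fix a copy of $E_\xi$ are exactly those of Szlenk index at most $\xi$, and they form the unique maximal ideal of the Banach algebra $\mathscr B(E_\xi)$ of all operators on $E_\xi$. Moreover, $E_\xi$ is primary, and each copy of $E_\xi$ in $E_\xi$ contains a complemented copy.

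If $\xi$ is not a regular cardinal, then the same statements hold with $C[0,\xi]$ in place of $E_\xi$.
\end{corollary}

No novelty is claimed here for countable $\xi$, or for the primariness of $C[0,\xi]$, for which see Alspach and Benyamini~\cite{AB}.

\section{Preliminaries}\label{sec2}
\noindent
The scalars may be real or complex, $B_X$ is the closed unit ball of $X$, and a \emph{contraction} is an operator of norm at most one. Subsets of dual spaces carry the weak$^*$ topology. All our spaces $C_0(K)$ have $K$ scattered, so that $C_0(K)^*=\ell_1(K)$. We write $\delta_x$ for a point mass, $q_*\mu$ for the image of a measure $\mu$ under a map $q$, and $K^{(\alpha)}$ for the Cantor--Bendixson derivatives of $K$. For $M\subseteq C_0(K)^*$ and an open set $U\subseteq K$, we let $M|U\subseteq C_0(U)^*$ be the set of restrictions to $U$ of the measures in $M$.

We shall need the following result \cite[Lemma~1.1]{Ro}; a short proof is given in~\cite{Ku}.

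\begin{theorem}[Rosenthal]\label{ros}
Let $\theta$ be an infinite cardinal, let $(m_j)_{j<\theta}$ be a uniformly bounded family of positive, finitely additive measures on the power set of $\theta$, and let $\eta>0$. Then some $J\subseteq\theta$ of cardinality $\theta$ satisfies $m_j(J\setminus\{j\})<\eta$ for each $j\in J$.
\end{theorem}

For a compact set $M\subseteq X^*$ and $\epsilon>0$, let $s_\epsilon(M)$ consist of the points of $M$ all of whose relative neighbourhoods have norm diameter greater than $\epsilon$. Iterating, with intersections at limit stages, we obtain compact sets $s_\epsilon^\beta(M)$. The \emph{Szlenk index} $\Sz(M)$ is the least $\beta$ such that $s^\beta_\epsilon(M)=\emptyset$ for every $\epsilon>0$; if there is none, it is taken to exceed every ordinal. For $T\colon X\to Y$, we set $\Sz(T)=\Sz(T^*[B_{Y^*}])$.

The operations $s_\epsilon^\beta$ preserve inclusions and commute with translations. They are also \emph{local}: if $V$ is a closed relative neighbourhood in $M$ of a point $x\in s_\epsilon^\beta(M)$, then $x\in s^\beta_\epsilon(M\cap V)$. The next lemma collects three further standard properties.

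\begin{lemma}\label{szl}
Let $M$ and $N$ be compact subsets of dual spaces, and let $\epsilon,\epsilon'>0$.
\begin{enumerate}
\item If $s_\epsilon^{\beta\cdot n}(M)\ne\emptyset$ and $M=M_0\supseteq\dots\supseteq M_n=\emptyset$ are closed, then $s_\epsilon^\beta(M_k)\not\subseteq M_{k+1}$ for some $k<n$.
\item Let $\phi\colon Z\to M$ and $\psi\colon Z\to N$ be continuous maps on a compact space, with $\psi$ surjective. Suppose that $\|\phi(z)-\phi(z')\|>\epsilon'$ whenever $\|\psi(z)-\psi(z')\|>\epsilon/2$. If $s^\beta_\epsilon(N)\ne\emptyset$, then $s^\beta_{\epsilon'}(M)\ne\emptyset$.
\item If $\xi$ is a power of $\omega$ and $s^\xi_\epsilon(M)=s^\xi_\epsilon(N)=\emptyset$, then $s^\xi_{2\epsilon}(M\times N)=\emptyset$ with respect to the $\ell_1$-sum norm.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Otherwise $s_\epsilon^{\beta\cdot k}(M)\subseteq M_k$ for each $k\le n$, by induction.

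(ii). We show inductively that $s^\beta_\epsilon(N)\subseteq\psi[\phi^{-1}[s_{\epsilon'}^\beta(M)]]$. Compactness takes care of limit stages. A point $y\in s_\epsilon^{\beta+1}(N)$ is the limit of a net $\psi(z_i)$ with $\|\psi(z_i)-y\|>\epsilon/2$ and $\phi(z_i)\in s^\beta_{\epsilon'}(M)$. Any cluster point $z$ of $(z_i)$ satisfies $\psi(z)=y$ and $\phi(z)\in s_{\epsilon'}^{\beta+1}(M)$.

(iii). For $x\in M$, let $o(x)<\xi$ be the largest $\beta$ with $x\in s^\beta_\epsilon(M)$, and define $o(y)$ for $y\in N$ likewise. Each $(x,y)$ has a neighbourhood in which $o(x')\le o(x)$ and $o(y')\le o(y)$, and in which the points $(x',y')$ where both equalities hold form a set of diameter at most $2\epsilon$. By induction, each $(x,y)\in s^\beta_{2\epsilon}(M\times N)$ therefore satisfies $o(x)\oplus o(y)\ge\beta$, where $\oplus$ is the natural (Hessenberg) sum. But $o(x)\oplus o(y)<\xi$.
\end{proof}

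We turn to ordinals. For sets of ordinals, $F<G$ means that each element of $F$ is less than each element of $G$. The following elementary facts will be used freely.
\begin{itemize}
\item A map $q$ into $[0,\beta]$ is continuous if $q^{-1}[0,t]$ is clopen for each $t<\beta$. In particular, each strictly increasing map $\phi\colon[0,\beta]\to[0,\beta]$ has the continuous left inverse $s\mapsto\min\{u:s\le\phi(u)\}$.
\item The oscillations of a function in $C[0,\lambda]$ on a family of disjoint intervals form a $c_0$-family, because the step functions are dense.
\item The subsets of $\omega^\alpha$ of order type less than $\omega^\alpha$ form a proper ideal.
\item Each $\alpha\ge1$ has a \emph{fundamental sequence}. By this we mean a non-decreasing family $(\alpha_j)_{j<\theta}$ of ordinals less than $\alpha$, where $\theta=\cf\omega^\alpha$, such that $\sum_{j\in J}\omega^{\alpha_j}=\omega^\alpha$ for each unbounded $J\subseteq\theta$. (Repeat the predecessor of $\alpha$ if there is one, and take an increasing, cofinal family otherwise.)
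\end{itemize}
Clause (iii) below is an order-theoretic analogue of a topological step in Pe\l czy\'nski's argument~\cite{Pe}. Note that $(0,\omega^\alpha]$ is order-isomorphic to $[0,\omega^\alpha]$ when $\alpha\ge1$.

\begin{lemma}\label{ord}
Let $\theta$ be an infinite regular cardinal.
\begin{enumerate}
\item Each injective family $(x_j)_{j<\theta}$ of ordinals is strictly increasing on an unbounded subset of $\theta$.
\item Let $F_j$ $(j<\theta)$ be disjoint closed subsets of $[0,\lambda]$, each order-isomorphic to an interval of the form $(0,\omega^{\alpha_j}]$. Then there are an unbounded set $J\subseteq\theta$ and closed sets $F_j'\subseteq F_j$, order-isomorphic to $F_j$, such that $F_i'<F_j'$ for $i<j$ in $J$.
\item Each continuous surjection $q$ from a closed subset of $[0,\lambda]$ onto $(0,\omega^\alpha]$ is strictly increasing on some closed set which is order-isomorphic to $(0,\omega^\alpha]$.
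\end{enumerate}
\end{lemma}

\begin{proof}
(i). Recursively choose, among the indices exceeding all those already chosen, the one for which $x_j$ is least.

(ii). By (i), we may suppose that the points $x_j=\max F_j$ increase. Keep the successor indices, and set $F'_{j+1}=F_{j+1}\cap(x_j,x_{j+1}]$.

(iii). We use induction, the case $\alpha=0$ being trivial. Take a fundamental sequence $(\alpha_j)$ for $\alpha$, and set $\sigma_j=\sum_{i<j}\omega^{\alpha_i}$. There are closed sets $F_j\subseteq q^{-1}(\sigma_j,\sigma_{j+1}]$, order-isomorphic to $(0,\omega^{\alpha_j}]$, on which $q$ is strictly increasing. Apply (ii), and let $F$ be the closure of $\bigcup_{j\in J}F_j'$. A point added in taking the closure has the form $x=\sup\bigcup_{i\in J'}F_i'$, where $J'$ is a non-empty initial segment of $J$ with no largest element. The value $q(x)=\sup_{i\in J'}\sigma_i$ lies strictly above the values of $q$ on the sets $F_i'$ with $i\in J'$, and strictly below its values on the later ones. Hence $q$ is strictly increasing on $F$. The order type of $F$ is at least $\omega^\alpha+1$, and therefore exactly $\omega^\alpha+1$.
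\end{proof}

The next lemma is a blocking argument of the kind introduced by James~\cite{Ja}.

\begin{lemma}\label{block}
Let $\beta$ be an infinite power of $\omega$, let $n\in\N$, and let $m_t$ $(t<\beta^n)$ be positive measures of norm at most one on $[0,\beta^n]$. Then there are a clopen set $I\subseteq[0,\beta^n]$ and a continuous map $p\colon I\to[0,\beta]$ such that, for each $u<\beta$, some $t<\beta^n$ satisfies
\[ t\in p^{-1}\{u\}\qquad\text{and}\qquad m_t(I\setminus p^{-1}\{u\})\le1/n. \]
\end{lemma}

\begin{proof}
Call $(0,\beta^n]$ the block of level $n$. The \emph{children} of a block $(a,a+\beta^{k+1}]$ of level $k+1$ are the intervals $(a+\beta^ku,a+\beta^k(u+1)]$ for $u<\beta$; these are the blocks of level $k$. A block of level $0$ is a singleton $\{t\}$ with $t<\beta^n$. If $I_0\subseteq\dots\subseteq I_n$ are the blocks containing it, then $m_t(I_{k+1}\setminus I_k)\le1/n$ for some $k<n$. Choose such a $k$, and call it the colour of $t$.

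For some $k$, there is a block $I=(a,a+\beta^{k+1}]$ of level $k+1$ each of whose children contains a point of colour $k$. Indeed, otherwise we could descend from $(0,\beta^n]$ through children which omit the colours $n-1,\dots,0$ in turn, and reach a block of level $0$ with no colour. Now let $p(s)$ be the least $u<\beta$ with $s\le a+\beta^k(u+1)$, except that $p(\max I)=\beta$.
\end{proof}

From here until the end of Section~\ref{sec3}, we fix $\xi=\omega^{\omega^\gamma}$ with $\gamma\ge1$. The ordinals less than $\xi$ are then closed under sums and products. A \emph{$\xi$-sum} is a topological disjoint union
\[ \Gamma=\bigsqcup_{j<\cf\xi}[0,\beta_j], \]
where the $\beta_j$ are infinite powers of $\omega$ which increase strictly to $\xi$. We denote its points by $(j,u)$, identify $C_0(\Gamma)$ with the subspace $(\bigoplus_jC[0,\beta_j])_{c_0}$ of $E_\xi$, and set
\[ G(\Gamma)=\{(f_j)\in C_0(\Gamma):f_j(\beta_j)=0\text{ for each }j\}. \]
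Restricting $j$ to an unbounded set $J$ gives another $\xi$-sum, denoted by $\Gamma_J$. The following decompositions are of a standard kind.

\begin{lemma}\label{E}
\begin{enumerate}
\item For each $\xi$-sum $\Gamma$, the space $G(\Gamma)$ contains a complemented copy of $E_\xi$.
\item $E_\xi\cong c_0(\N,E_\xi)$.
\item If $\cf\xi<\xi$, then $E_\xi\cong C[0,\xi]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $[0,\sigma)$ contains disjoint, compact, open intervals of order types $\sigma_k+2$. Then the identity operator on $(\bigoplus_kC[0,\sigma_k])_{c_0}$ factors through $C_0[0,\sigma)$ by operators of norms at most $1$ and $2$. The first places the $k^{\text{th}}$ function on the $k^{\text{th}}$ interval without its last point. The second restricts to these sets after subtracting the values at the last points.

(i). For infinite $\beta<\xi$, apply this remark to the intervals $((\beta+2)k,(\beta+2)k+\beta+1]$ for $k<\beta$. It shows that $I_{E_\beta}$ factors through $C_0[0,\sigma)$, with the same bounds, whenever $\sigma>(\beta+2)\beta$. Thus we can assign distinct indices $j'$ to the indices $j$ so that $I_{E_{\beta_j}}$ factors uniformly through $C_0[0,\beta_{j'})$. Since $E_\xi$ is complemented in $(\bigoplus_jE_{\beta_j})_{c_0}$, the result follows.

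(ii). The injection $(\beta,n)\mapsto\omega\beta+n\ge\beta$ shows that $c_0(\N,E_\xi)$ embeds complementably in $E_\xi$, so Pe\l czy\'nski's decomposition method applies.

(iii). Take a $\xi$-sum, and set $\theta=\cf\xi$. By (i) and the remark, applied to the intervals $(\beta_j+1,\beta_{j+1}+1]$, the space $E_\xi$ embeds complementably in $C[0,\xi]$. The closure $F$ of $\{\beta_j:j<\theta\}$ is a retract of $[0,\xi]$ of order type $\theta+1$, so $C[0,\xi]\cong C[0,\theta]\oplus C_0([0,\xi]\setminus F)$. This is a $c_0$-sum of at most $\theta$ spaces $C_0[0,\sigma)$ with $\sigma<\xi$, each of which is $2$-complemented in $C[0,\sigma']$ for every $\sigma'\ge\sigma$. Hence $C[0,\xi]$ embeds complementably in $E_\xi$, and the decomposition method applies by (ii).
\end{proof}

We say that a measure $\mu$ is \emph{$(d,\eta)$-peaked} at a point $w$ if
\[ \|\mu-c\delta_w\|\le\eta\quad\text{for some scalar $c$ with }d\le|c|\le1. \]
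This is a closed condition on the pair $(\mu,w)$. If $\eta<d$, then $\mu$ is $(d,\eta)$-peaked at no more than one point. Our last preliminary lemma, which is in the spirit of the disjointness arguments of~\cite{AB}, removes the interference between different summands.

\begin{lemma}\label{glue}
Let $\Gamma$ be a $\xi$-sum, let $M\subseteq B_{C_0(\Gamma)^*}$ be compact, and let $d,\eta>0$. Suppose that, for each $j$ and each $u<\beta_j$, there is $\mu_{j,u}\in M$ whose restriction to the $j^{\text{th}}$ summand is $(d,\eta)$-peaked at $u$. Then there are a $\xi$-sum $\Gamma'$ and a contraction $P\colon C_0(\Gamma')\to C_0(\Gamma)$ such that, for each $w\in\Gamma'$, some element of $P^*[M]$ is $(d,2\eta)$-peaked at $w$.
\end{lemma}

\begin{proof}
Choose an ultrafilter $\mathscr U_j$ on $\beta_j$ all of whose members have order type $\beta_j$, and define
\[ m_j(A)=\lim_{u\to\mathscr U_j}|\mu_{j,u}|\bigl(\{(i,v)\in\Gamma:i\in A\}\bigr)\qquad(A\subseteq\cf\xi). \]
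Take $J$ as in Theorem~\ref{ros}. For $j\in J$, let $S_j$ be the set of $u<\beta_j$ such that $|\mu_{j,u}|$ gives total mass less than $\eta$ to the summands indexed by $J\setminus\{j\}$. Then $S_j\in\mathscr U_j$, so there is an order isomorphism $\phi_j$ of $[0,\beta_j]$ onto the closure of $S_j$. Let $r_j$ be a continuous left inverse of $\phi_j$.

Set $\Gamma'=\Gamma_J$, and define $(Pf)_j=f_j\circ r_j$ for $j\in J$ and $(Pf)_j=0$ otherwise. For $j\in J$ and $u\in S_j$, the measure $P^*\mu_{j,u}$ is $(d,2\eta)$-peaked at $(j,r_j(u))$. These points are dense in $\Gamma'$, and the compactness of $M$ accounts for the rest.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{general} and Corollary~\ref{cor}}\label{sec3}
\noindent
We begin with positive measures. Let $K$ be a compact ordinal interval, and let $\mathscr P(K)$ be the compact set of positive measures on $K$ of norm at most one. The norm is continuous on this set. A subset $N$ of $\mathscr P(K)$ is \emph{solid} if $0\le\nu'\le\nu\in N$ implies that $\nu'\in N$. The solid hull of a compact set is compact. The closure of a solid set is solid, because it is stable under multiplication by continuous functions $K\to[0,1]$.

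For a compact, solid set $N$, define
\[ D(N)=\bigcap_{F\subseteq K\text{ finite}}\overline{\{\nu\in N:\nu(F)=0\}}. \]
Iterating, with intersections at limit stages, gives a decreasing family of compact, solid sets $D^\alpha(N)$. This derivation plays the part that the families of sets of Alspach~\cite{A81}, Bourgain~\cite{Bo} and Wolfe~\cite{Wo} play in the countable theory, but it requires no countability assumption.

\begin{lemma}\label{deriv}
Let $N\subseteq\mathscr P(K)$ be compact and solid. If $s_\epsilon^{\omega^\alpha}(N)\ne\emptyset$, then $D^\alpha(N)$ contains a measure of norm at least $\epsilon/2$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$, for all $N$ simultaneously. For $\alpha=0$, the hypothesis implies that $N$ has diameter greater than $\epsilon$. Limit stages follow by compactness.

Assume the result for $\alpha$, and let $s_\epsilon^{\omega^{\alpha+1}}(N)\ne\emptyset$. Given a finite set $F\subseteq K$ and $\eta>0$, choose $m\in\N$ with $|F|/m<\eta$. Each term of
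\[ \Phi(\nu)=\sum_{x\in F}\lfloor m\,\nu\{x\}\rfloor \]
is upper semicontinuous on $N$. Hence the sets $N_k=\{\nu\in N:\Phi(\nu)\ge k\}$ are closed, with $N_0=N$ and $N_{m+1}=\emptyset$. Lemma~\ref{szl}(i) provides $k$ and $\nu_0\in s_\epsilon^{\omega^\alpha}(N_k)$ with $\Phi(\nu_0)=k$. Set
\[ \tau=\frac1m\sum_{x\in F}\lfloor m\,\nu_0\{x\}\rfloor\delta_x. \]
Then $(\nu_0-\tau)(F)<\eta$, so $(\nu_0-\tau)(W)<\eta$ for some clopen set $W\supseteq F$.

Choose a closed neighbourhood $V$ of $\nu_0$ in $N$ on which $(\nu-\tau)(W)\le\eta$ and $\lfloor m\,\nu\{x\}\rfloor\le\lfloor m\,\nu_0\{x\}\rfloor$ for each $x\in F$. For $\nu\in N_k\cap V$, the latter inequalities are equalities, and so $\nu\ge\tau$. Therefore $(N_k\cap V)-\tau$ is contained in the compact, solid set
\[ N'=\{\nu\in N:\nu(W)\le\eta\}, \]
and locality gives $s_\epsilon^{\omega^\alpha}(N')\ne\emptyset$. By the induction hypothesis, $D^\alpha(N')$ contains a measure of norm at least $\epsilon/2$. Its restriction $\nu_{F,\eta}$ to $K\setminus W$ belongs to $D^\alpha(N)$, vanishes on $F$, and has norm at least $\epsilon/2-\eta$. Any cluster point of the net $(\nu_{F,\eta})$, as $F$ increases and $\eta\to0$, belongs to $D^{\alpha+1}(N)$ and has norm at least $\epsilon/2$.
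\end{proof}

\begin{lemma}\label{avoid}
Let $N\subseteq\mathscr P(K)$ be compact and solid, let $U\subseteq K$ be clopen, and let $F\subseteq K$ be closed, with $(F\cap U)^{(\sigma)}=\emptyset$. If $\nu(U)>d$ for some $\nu\in D^\sigma(N)$, then $\nu'(U\setminus F)>d$ for some $\nu'\in N$.
\end{lemma}

\begin{proof}
We use induction on $\sigma$, and may suppose that $F\cap U\ne\emptyset$. By compactness, $A=(F\cap U)^{(\sigma')}$ is finite for some $\sigma'<\sigma$. Since $\nu\in D(D^{\sigma'}(N))$, some $\nu_1\in D^{\sigma'}(N)$ satisfies $\nu_1(U\setminus A)>d$. Choose a clopen set $U'\subseteq U\setminus A$ with $\nu_1(U')>d$. Then $(F\cap U')^{(\sigma')}=\emptyset$, and the induction hypothesis applies.
\end{proof}

The next lemma is where the order structure of $K$ is used to pass limit ordinals of uncountable cofinality.

\begin{lemma}\label{ladder}
Let $N\subseteq\mathscr P(K)$ be compact, with $s_\epsilon^{\omega^\alpha}(N)\ne\emptyset$, and let $0<d<\epsilon/2$. Then there is a continuous map $q\colon K\to[0,\omega^\alpha]$ such that, for each $t<\omega^\alpha$, some $\nu\in N$ satisfies $\nu(q^{-1}\{t\})>d$.
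\end{lemma}

\begin{proof}
We may replace $N$ with its solid hull. A \emph{ladder} of length $\beta$ in a clopen set $U$ is an increasing family $(U_t)_{t<\beta}$ of clopen subsets of $U$ such that, for each $t$, some $\nu\in N$ satisfies $\nu(U_t\setminus\bigcup_{s<t}U_s)>d$. A ladder of length $\omega^\alpha$ in $K$ yields the required map: let $q(x)$ be the least $t$ with $x\in U_t$, or $\omega^\alpha$ if there is none. By Lemma~\ref{deriv}, it thus suffices to prove the following statement for every $\alpha$.
\begin{quote}
If $U$ is clopen and $\nu(U)>d$ for some $\nu\in D^\alpha(N)$, then there is a ladder of length $\omega^\alpha$ in $U$.
\end{quote}
We use induction. For $\alpha=0$, take $U_0=U$. For $\alpha\ge1$, let $(\alpha_j)_{j<\theta}$ be a fundamental sequence. We shall find an increasing family $(W_i)_{i<\theta}$ of clopen subsets of $U$ such that
\begin{equation}\label{steps}
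\sup\{\nu'(W_{i+1}\setminus W_i):\nu'\in D^{\alpha_i}(N)\}>d\qquad(i<\theta).
\end{equation}
This will complete the proof. Indeed, $W_{i+1}\setminus W_i$ then contains a ladder $(U_t^i)$ of length $\omega^{\alpha_i}$, and the sets $W_i\cup U^i_t$, with the pairs $(i,t)$ ordered lexicographically, form a ladder of length $\omega^\alpha$.

Suppose first that $\theta=\omega$. Take a finite set $F\subseteq U$ with $\nu(F)>d$, and set $W_0=\emptyset$. Given a clopen set $W_i\subseteq U\setminus F$, we have $\nu(U\setminus W_i)>d$. As $\nu\in D^{\alpha_i+1}(N)$, some $\nu'\in D^{\alpha_i}(N)$ gives mass greater than $d$ to $U\setminus(W_i\cup F)$, and hence to a clopen subset $V$ of it. Set $W_{i+1}=W_i\cup V$.

Now suppose that $\theta>\omega$, so that $\cf\alpha=\theta$. We recursively choose disjoint finite sets $A_j\subseteq U$ and measures $\nu_j\in D^{\alpha_j}(N)$ with $\nu_j(A_j)>d$, for $j<\theta$. At stage $j$, the closure $F$ of $\bigcup_{i<j}A_i$ has cardinality less than $\theta$, because a set of ordinals has the same cardinality as its closure. Hence $F^{(\sigma)}=\emptyset$ for some $\sigma<\theta$. Since $\cf\alpha=\theta$, we have $\alpha_j+\sigma<\alpha$. Lemma~\ref{avoid}, applied to $D^{\alpha_j}(N)$, therefore supplies $\nu_j$ and $A_j\subseteq U\setminus F$.

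Pass to a subfamily of length $\theta$; after relabelling, we still have $\nu_j\in D^{\alpha_j}(N)$. By Lemma~\ref{ord}(i), we can arrange in this way that $A_j=\{x_j^1,\dots,x_j^n\}$, where $n$ is fixed and each family $(x_j^k)_{j<\theta}$ is strictly increasing. Let $y_1<\dots<y_m$ be the distinct suprema of these $n$ families; each has cofinality $\theta$. Set $\Lambda_1=K\cap[0,y_1)$ and $\Lambda_l=(y_{l-1},y_l)$ for $1<l\le m$. After discarding an initial segment of the indices, we may suppose that each family with supremum $y_l$ is contained in $\Lambda_l$.

We next choose points $z_l^i\in\Lambda_l$ and indices $j(i)$ by recursion on $i<\theta$. Since $\cf y_l=\theta$, we can take $z_l^i$ above $z_l^{i'}$ and above $A_{j(i')}\cap\Lambda_l$ for every $i'<i$. The set
\[ W_i=U\cap\bigcup_{l=1}^m\bigl(\Lambda_l\cap[0,z_l^i]\bigr) \]
is clopen and misses $A_j$ for all large $j$, so we can take $j(i)\ge i$ with $A_{j(i)}\cap W_i=\emptyset$. The sets $W_i$ increase, and $A_{j(i)}\subseteq W_{i+1}\setminus W_i$, which proves~\eqref{steps}.
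\end{proof}

We can now dispense with positivity.

\begin{lemma}\label{single}
Let $\Lambda$ be an interval of ordinals, and let $M\subseteq B_{C_0(\Lambda)^*}$ be compact, with $s_\epsilon^\xi(M)\ne\emptyset$ for some $\epsilon\in(0,1)$. Let $\beta<\xi$ be an infinite power of $\omega$, and let $0<\eta\le\epsilon/4$. Then there are a compact initial segment $K$ of $\Lambda$ and a contraction $R\colon C[0,\beta]\to C(K)\subseteq C_0(\Lambda)$ such that:
\begin{enumerate}
\item $s_{\epsilon/4}^\beta(M|K)\ne\emptyset$;
\item for each $u<\beta$, some element of $R^*[M]$ is $(\epsilon/10,\eta)$-peaked at $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $n\in\N$ with $1/n+\sqrt{2/n}\le\eta/2$, and set $\rho=\beta^n$. Since $\rho\cdot(n+1)<\xi$, Lemma~\ref{szl}(i) applies to the sets $M_k=\{\mu\in M:\|\mu\|\le1-k/n\}$ for $0\le k\le n+1$. It gives $k$ and $\mu_0\in s^\rho_\epsilon(M_k)$ with $\|\mu_0\|>1-(k+1)/n$. As $\mu_0$ is atomic, there are a compact initial segment $K$ and a function $g\in C_0(\Lambda)$, of modulus one on $K$ and zero elsewhere, such that $\re\int g\,d\mu_0>1-(k+1)/n$. By locality, $s_\epsilon^\rho(M')\ne\emptyset$, where
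\[ M'=\Bigl\{\mu\in M_k:\re\int g\,d\mu\ge1-\frac{k+1}n\Bigr\}. \]

For $\mu\in M'$, the non-negative numbers $|\mu\{x\}|-\re(g(x)\mu\{x\})$, where $x\in\Lambda$, have sum at most $1/n$. In particular, $|\mu|(\Lambda\setminus K)\le1/n$. The identity $\bigl|z-|z|\bigr|^2=2|z|(|z|-\re z)$ and the Cauchy--Schwarz inequality also give
\[ \sum_{x\in K}\bigl|g(x)\mu\{x\}-|\mu\{x\}|\bigr|\le\sqrt{2/n}. \]
Hence the first coordinate projection maps the compact set
\[ Z=\{(\mu,\nu)\in M'\times\mathscr P(K):\|\mu-\bar g\nu\|\le\eta/2\} \]
onto $M'$. Let $N$ be the image of $Z$ under the second projection. If $(\mu,\nu),(\mu',\nu')\in Z$ and $\|\mu-\mu'\|>\epsilon/2$, then both $\|\nu-\nu'\|$ and $\|(\mu-\mu')|_K\|$ exceed $\epsilon/4$. Lemma~\ref{szl}(ii) now gives (i), and also shows that $s_{\epsilon/4}^\rho(N)\ne\emptyset$.

By Lemma~\ref{ladder}, there are a continuous map $q\colon K\to[0,\rho]$ and pairs $(\mu_t,\nu_t)\in Z$ with $\nu_t(q^{-1}\{t\})>\epsilon/10$ for each $t<\rho$. Apply Lemma~\ref{block} to the measures $m_t=q_*\nu_t$ to obtain $I$ and $p$. Define $Rf$ to be $g\cdot(f\circ p\circ q)$ on the clopen set $q^{-1}[I]$ and zero elsewhere.

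Given $u<\beta$, take $t$ as in Lemma~\ref{block}. Then $R^*(\bar g\nu_t)=p_*(m_t|_I)$ lies within distance $1/n$ of $c\delta_u$, where $c=m_t(p^{-1}\{u\})$ satisfies $1\ge c\ge m_t\{t\}>\epsilon/10$. Consequently $\|R^*\mu_t-c\delta_u\|\le\eta/2+1/n\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{general}(i)}]
We may suppose that $\|T\|\le1$. Let $M$ be the image under $T^*$ of the dual unit ball, set $\theta=\cf\xi$, and fix a $\xi$-sum $\Gamma=\bigsqcup_{j<\theta}[0,\beta_j]$. Let $\kappa\le\lambda+1$ be the least ordinal with $\Sz(M|[0,\kappa))>\xi$, and choose $\epsilon\in(0,1)$ with $s^\xi_{2\epsilon}(M|[0,\kappa))\ne\emptyset$.

The ordinal $\kappa$ is a limit. Indeed, for each $\sigma$, the map $\mu\mapsto(\mu|_{[0,\sigma)},\mu[0,\sigma])$ is a weak$^*$ continuous isomorphism of $C[0,\sigma]^*$ onto the direct sum of $C_0[0,\sigma)^*$ and the scalar field. Thus $\Sz(M|[0,\sigma))\le\xi$ implies that $\Sz(M|[0,\sigma])\le\xi$, by Lemma~\ref{szl}(ii)--(iii). It follows that $\Sz(M|[0,a])\le\xi$ for each $a<\kappa$, and hence, by Lemma~\ref{szl}(iii),
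\begin{equation}\label{tails}
s_\epsilon^\xi(M|(a,\kappa))\ne\emptyset\qquad(a<\kappa).
\end{equation}

We claim that $\cf\kappa\ge\theta$. By Lemma~\ref{single}(i), there are $\sigma_j<\kappa$ with $s_{\epsilon/4}^{\beta_j}(M|[0,\sigma_j])\ne\emptyset$ for each $j<\theta$. If $\cf\kappa<\theta$, then a single $a<\kappa$ bounds $\sigma_j$ for unboundedly many $j$. For these $j$, Lemma~\ref{szl}(ii) gives $s_{\epsilon/8}^{\beta_j}(M|[0,a])\ne\emptyset$. By compactness, $\Sz(M|[0,a])>\xi$, a contradiction.

Set $d=\epsilon/10$ and $\eta=d/4$. By the claim, \eqref{tails} and Lemma~\ref{single}(ii), we can recursively choose intervals $K_j=(a_j,b_j]\subseteq[0,\kappa)$, where $a_j=\sup_{i<j}b_i$, and contractions $R_j\colon C[0,\beta_j]\to C(K_j)$ for $j<\theta$, such that $R_j^*[M|K_j]$ contains a measure which is $(d,\eta)$-peaked at any prescribed $u<\beta_j$. The sets $K_j$ are clopen and disjoint, so $Rf=\sum_jR_jf_j$ defines a contraction $R\colon C_0(\Gamma)\to C[0,\lambda]$.

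Apply Lemma~\ref{glue} to $R^*[M]$ to obtain $\Gamma'$ and $P$. Given $f\in C_0(\Gamma')$, choose $w\in\Gamma'$ with $|f(w)|=\|f\|$, and $\mu\in M$ such that $P^*R^*\mu$ is $(d,2\eta)$-peaked at $w$. Then
\[ \|TRPf\|\ge|\langle RPf,\mu\rangle|\ge(d-2\eta)\|f\|=\frac d2\|f\|. \]
Since $C_0(\Gamma')$ contains a copy of $E_\xi$ by Lemma~\ref{E}(i), the proof is complete.
\end{proof}

For the second half of Theorem~\ref{general}, we need to pass from arbitrary functionals to point evaluations. The same lemma will be used in Section~\ref{sec4}.

\begin{lemma}\label{kernel}
Let $K$ be a scattered compact space, let $\beta$ be an infinite power of $\omega$, let $d,\eta\in(0,1]$, and let $n\ge8/(d\eta)$ be an integer. Suppose that $R\colon C[0,\beta^n]\to C(K)$ is a contraction, and that $\nu_t\in B_{C(K)^*}$ satisfies $R^*\nu_t=d\delta_t$ for each $t<\beta^n$. Then there is a contraction $P\colon C[0,\beta]\to C[0,\beta^n]$ such that the sets
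\[ C_u=\{x\in K:(RP)^*\delta_x\text{ is $(d/2,\eta)$-peaked at }u\}\qquad(u\le\beta) \]
have the following property: for each $u<\beta$, there is $t<\beta^n$ with $|\nu_t|(C_u)\ge d/4$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{block} to the measures $m_t=\sum_{x\in K}|\nu_t\{x\}|\,|R^*\delta_x|$. Let $Pf$ be $f\circ p$ on $I$ and zero elsewhere, and set $a=R\mathbf 1_I$, so that $\|a\|\le1$. Given $u<\beta$, take $t$ as in Lemma~\ref{block}. Since $t\in I$, we have $\langle a,\nu_t\rangle=d$, and therefore $|\nu_t|\{|a|\ge d/2\}\ge d/2$. On the other hand,
\[ e(x):=\|(RP)^*\delta_x-a(x)\delta_u\|\le2\,|R^*\delta_x|(I\setminus p^{-1}\{u\})\qquad(x\in K). \]
The integral of $e$ with respect to $|\nu_t|$ is thus at most $2/n$, so $|\nu_t|\{e>\eta\}\le2/(n\eta)\le d/4$. The result follows because $C_u$ contains each $x$ with $|a(x)|\ge d/2$ and $e(x)\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{general}(ii)}]
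Let $U\colon E_\xi\to C[0,\lambda]$ satisfy $d\|f\|\le\|Uf\|\le\|f\|$ for some $d>0$. Set $\eta=d/100$, choose an integer $n\ge8/(d\eta)$, and take a $\xi$-sum $\bigsqcup_j[0,\beta_j]$. The spaces $C[0,\beta_j^n]$ are distinct summands of $E_\xi$. By the Hahn--Banach theorem, Lemma~\ref{kernel} applies to the restriction of $U$ to each of them, and the resulting sets $C_u$ are non-empty for $u<\beta_j$. Let $P$ be the direct sum of the contractions that it provides. Then the compact set $\{(UP)^*\delta_x:x\le\lambda\}$ satisfies the hypothesis of Lemma~\ref{glue}, with constants $(d/2,\eta)$.

After relabelling, we thus have a $\xi$-sum $\Gamma=\bigsqcup_j[0,\beta_j]$ and a contraction $S\colon C_0(\Gamma)\to C[0,\lambda]$, of the form $UP'$, with the following property: for each $w\in\Gamma$, there is $x\le\lambda$ such that $S^*\delta_x$ is $(d/2,2\eta)$-peaked at $w$.

Let $H_j$ be the set of $x\le\lambda$ for which $S^*\delta_x$ is $(d/2,2\eta)$-peaked at some point $(j,q_j(x))$ of the $j^{\text{th}}$ summand. Since $2\eta<d/2$, the sets $H_j$ are disjoint, and the surjections $q_j\colon H_j\to[0,\beta_j]$ are well defined. Their graphs are compact, so $H_j$ is closed and $q_j$ is continuous. By Lemma~\ref{ord}(iii) and (ii), there are an unbounded set $J$ and continuous, strictly increasing maps $h_j\colon[0,\beta_j]\to H_j$ for $j\in J$ such that each $q_j\circ h_j$ is strictly increasing and the ranges of the $h_j$ lie in disjoint intervals.

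Let $r_j$ be a continuous left inverse of $q_j\circ h_j$. Define $S'\colon C_0(\Gamma_J)\to C[0,\lambda]$ by $S'f=S((f_j\circ r_j)_{j\in J})$, where the remaining coordinates are zero. Then $(S')^*\delta_{h_j(u)}$ is $(d/2,2\eta)$-peaked at $(j,u)$ for each $(j,u)\in\Gamma_J$. Write $\mathbf 1_j$ for the indicator function of the $j^{\text{th}}$ summand, and set $a_j=(S'\mathbf 1_j)\circ h_j\in C[0,\beta_j]$. The number $a_j(u)$ is within $2\eta$ of the scalar $c$ in the definition of peakedness. Hence $|a_j(u)|\ge d/4$ and
\begin{equation}\label{approx}
|(S'f)(h_j(u))-a_j(u)f_j(u)|\le4\eta\|f\|\qquad(f\in C_0(\Gamma_J),\ (j,u)\in\Gamma_J).
\end{equation}

As the ranges of the $h_j$ lie in disjoint intervals, the formula
\[ (Qy)_j(u)=\frac{y(h_j(u))-y(h_j(\beta_j))}{a_j(u)} \]
defines an operator $Q\colon C[0,\lambda]\to G(\Gamma_J)$. For $f\in G(\Gamma_J)$, we apply \eqref{approx} at $u$ and at $\beta_j$ to obtain
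\[ \|QS'f-f\|\le\frac{32\eta}d\|f\|\le\frac13\|f\|. \]
Thus $QS'$ restricts to an invertible operator on $G(\Gamma_J)$. The identity operator on $G(\Gamma_J)$ therefore factors through $U$, and so does $I_{E_\xi}$, by Lemma~\ref{E}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}}]
Since $\xi=\omega^{\omega^\xi}$, Theorem~\ref{general} is available.

(c)$\Rightarrow$(a). Let $Q\colon C[0,\lambda]\to X$ be a surjective operator. Then $Q^*$ is bounded below, so $\Sz(TQ)>\xi$ by Lemma~\ref{szl}(ii). Hence $TQ$ fixes a copy of $E_\xi$, and so does $T$.

(a)$\Rightarrow$(c). Take a contraction $R\colon E_\xi\to X$ and $d>0$ with $\|TRf\|\ge d\|f\|$ for each $f$. For $\alpha<\xi$, we have $\omega^\alpha<\xi$; let $R_\alpha$ be the restriction of $R$ to the summand $C[0,\omega^\alpha]$. By the Hahn--Banach theorem, the compact set
\[ Z=\{(y^*,u)\in B_{Y^*}\times[0,\omega^\alpha]:R_\alpha^*T^*y^*=d\delta_u\} \]
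projects onto $[0,\omega^\alpha]$. If $(y^*,u),(z^*,v)\in Z$ and $u\ne v$, then $\|T^*y^*-T^*z^*\|\ge2d$. On compact sets of point masses, $s_1$ is the Cantor--Bendixson derivation. Lemma~\ref{szl}(ii), with $\phi(y^*,u)=T^*y^*$ and $\psi(y^*,u)=\delta_u$, thus gives $s_d^\alpha(T^*[B_{Y^*}])\ne\emptyset$. As $\alpha<\xi$ was arbitrary, (c) follows by compactness.

Clearly (b) implies (a). Conversely, suppose that $R\colon E_\xi\to X$ is such that $TR$ is bounded below, and that $V\colon Y\to C[0,\lambda']$ is an isomorphic embedding. By Theorem~\ref{general}(ii), $I_{E_\xi}$ factors through $VTR$, and hence through $T$.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor}}]
We argue as Kania and Laustsen do for $\omega_1$. Brooker \cite[Theorem~2.2]{Br} has shown that, for every ordinal $\alpha$, the operators of Szlenk index at most $\omega^\alpha$ form a closed operator ideal. Thus $\mathscr I=\{T\in\mathscr B(E_\xi):\Sz(T)\le\xi\}$ is an ideal. The proof of Lemma~\ref{E}(iii) shows that $E_\xi$ embeds complementably in $C[0,\xi]$, whatever the cofinality of $\xi$, so Theorem~\ref{main} applies with $X=Y=E_\xi$. Hence $\mathscr I$ consists of the operators which fix no copy of $E_\xi$, and also of those through which $I_{E_\xi}$ does not factor. The latter description shows that $\mathscr I$ is proper and contains every proper ideal (compare~\cite{DJ}).

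If $P$ is a projection on $E_\xi$, then $P$ or $I_{E_\xi}-P$ lies outside $\mathscr I$. Its range contains a complemented copy of $E_\xi$, and is therefore isomorphic to $E_\xi$ by Lemma~\ref{E}(ii) and the decomposition method. So $E_\xi$ is primary. If $U\in\mathscr B(E_\xi)$ is bounded below, then $SUR=I_{E_\xi}$ for some $R$ and $S$, and $URS$ is a projection onto a copy of $E_\xi$ inside the range of $U$. The final statement follows from Lemma~\ref{E}(iii).
\end{proof}

\section{Proof of Theorem~\ref{sharp}}\label{sec4}
\noindent
As in Alspach's examples \cite{A81,A97}, our operator is given by a tree of probability measures in which part of the mass stays behind at each step. We use a random set of ordinals to decide when this happens. The point of this description is that such random sets can be multiplied, which allows us to pass the powers of $\omega$.

Let $B$ be a random subset of a countable ordinal $\rho$, that is, a family of events $\{t\in B\}$, for $t<\rho$, in a probability space. For $d\in(0,1]$, let $\mathscr W(B,d)$ be the tree of all finite, possibly empty, sequences $F_1>\dots>F_k$ of non-empty finite subsets of $\rho$ such that
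\[ \Prob(B\cap F_i\ne\emptyset\text{ for each }i\le k)\ge d. \]
This tree is well founded. The \emph{rank} of a node is the least ordinal exceeding the ranks of its proper extensions, and $w(B,d)$ denotes the rank of the empty sequence.

For an infinite power $\zeta$ of $\omega$, we call $\rho$ \emph{$\zeta$-thin} if, for each $\eta\in(0,1)$, there is a random set $B\subseteq\rho$ such that
\begin{equation}\label{thindef}
\Prob(t\in B)\ge1-\eta\quad(t<\rho)\qquad\text{and}\qquad w(B,d)<\zeta\quad(0<d\le1).
\end{equation}
This property passes to smaller $\rho$ and to larger $\zeta$.

\begin{lemma}\label{thin}
\begin{enumerate}
\item If $\rho_1$ and $\rho_2$ are $\zeta$-thin, then so is $\rho_1\cdot\rho_2$.
\item If $\rho_n$ is $\zeta$-thin for each $n<\omega$, then $\sum_{n<\omega}\rho_n$ is $(\zeta\cdot\omega)$-thin.
\item For each countable $\gamma$, every ordinal less than $\omega^{\omega^\gamma}$ is $\omega^{1+\gamma}$-thin.
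\end{enumerate}
\end{lemma}

\begin{proof}
(i). Identify $\rho_1\cdot\rho_2$ with the lexicographically ordered set of pairs $(v,t)$, where $v<\rho_2$ and $t<\rho_1$. Choose $B_1\subseteq\rho_1$ and $B_2\subseteq\rho_2$ satisfying \eqref{thindef} for $\eta/3$. Realize them on a common probability space, together with independent events $A_v$ $(v<\rho_2)$ of probability exactly $1-\eta/3$. Set
\[ B=\{(v,t):v\in B_2,\ t\in B_1,\text{ and }A_v\text{ occurs}\}. \]
Each point belongs to $B$ with probability at least $1-\eta$.

Fix $d$, and choose $m\in\N$ with $(1-\eta/3)^m<d$. Given $(F_1,\dots,F_k)\in\mathscr W(B,d)$, call $F_i$ \emph{narrow} if it has the form $\{v\}\times G$, and \emph{wide} otherwise. If $B$ meets $\{v\}\times G$, then $A_v$ occurs. By independence, the narrow terms therefore involve at most $m$ values of $v$. For each such $v$, the corresponding sets $G$ form a sequence in $\mathscr W(B_1,d)$. Listing these sequences in order of appearance, and padding with empty ones, we obtain $m$ nodes of $\mathscr W(B_1,d)$.

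Let $V_1,V_2,\dots$ be the projections to $\rho_2$ of the successive wide terms. Then
\[ \min V_i\ge\max V_{i+1}>\min V_{i+1}\ge\max V_{i+2}, \]
so $(V_1,V_3,\dots)$ and $(V_2,V_4,\dots)$ are nodes of $\mathscr W(B_2,d)$.

Passing from $(F_1,\dots,F_k)$ to an immediate successor in $\mathscr W(B,d)$ lengthens exactly one of these $m+2$ sequences and leaves the others unchanged. The natural sum of their ranks thus decreases strictly. Hence $w(B,d)$ is at most the natural sum of $m$ copies of $w(B_1,d)$ and two copies of $w(B_2,d)$, and this is less than $\zeta$.

(ii). Choose $B_n\subseteq\rho_n$ as in \eqref{thindef}, and let $B$ agree with $B_n$ on the $n^{\text{th}}$ summand. Suppose that the first term $F_1$ of a sequence in $\mathscr W(B,d)$ lies in the summands numbered $0,\dots,n$. Then at most $n$ terms of the sequence meet more than one summand, and the terms contained in the $i^{\text{th}}$ summand form a node of $\mathscr W(B_i,d)$. As in (i), the rank of $(F_1)$ is at most
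\[ n\oplus w(B_0,d)\oplus\dots\oplus w(B_n,d)<\zeta. \]
Hence $w(B,d)\le\zeta<\zeta\cdot\omega$.

(iii). We use induction on $\gamma$. For $\gamma=0$, the ordinal $\rho$ is finite, and $B=\rho$ will do. Limit stages are immediate. If the statement holds for $\gamma$, then $\omega^{\omega^\gamma}$, being the sum of a sequence of smaller ordinals, is $\omega^{1+\gamma+1}$-thin by (ii). By (i), so are its finite powers, and these are cofinal in $\omega^{\omega^{\gamma+1}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{sharp}}]
Choose $\gamma$ with $\omega^\gamma\le\alpha<\omega^{\gamma+1}$, and set
\[ \rho=\omega^\alpha\qquad\text{and}\qquad\zeta=\omega^{1+\gamma+1}=\omega\cdot\alpha\cdot\omega. \]
Since $\rho<\omega^{\omega^{\gamma+1}}$, Lemma~\ref{thin}(iii) provides a random set $B\subseteq\rho$ which satisfies \eqref{thindef} with $\eta=1/4$.

\emph{The operator.} Let $\mathscr T$ be the tree of non-empty finite sequences $s=((t_1,k_1),\dots,(t_m,k_m))$, where $\rho>t_1>\dots>t_m$ and $k_i\in\N$, ordered by extension. Call $\ell(s)=t_m$ the label of $s$. Let $K$ be the set of all chains in $\mathscr T$, and let $L$ be the set of downward closed chains; both include $\emptyset$. All chains are finite, so $K$ and $L$ are countable, compact subsets of $\{0,1\}^{\mathscr T}$.

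A chain with largest element $s$ has a neighbourhood in $K$ whose other points are proper end-extensions of it. By induction, its Cantor--Bendixson rank in $K$ is at most $\ell(s)$, and the rank of $\emptyset$ is at most $\rho$. These bounds are attained in $L$, because each smaller label occurs on infinitely many immediate extensions. Thus $K^{(\rho)}=L^{(\rho)}=\{\emptyset\}$. By the Mazurkiewicz--Sierpi\'nski theorem~\cite{MS}, both $K$ and $L$ are homeomorphic to $[0,\omega^\rho]=[0,\omega^{\omega^\alpha}]$.

For $l\in L$, let $\mu_l$ be the distribution of the random chain $l_B=\{s\in l:\ell(s)\in B\}$. For each outcome, the map $l\mapsto l_B$ is continuous. By dominated convergence,
\[ (Tf)(l)=\langle f,\mu_l\rangle=\mathbb E f(l_B) \]
therefore defines a contraction $T\colon C(K)\to C(L)$.

Let $A_l$ be the set of chains with the same largest element as $l$, with $A_\emptyset=\{\emptyset\}$. These sets are disjoint, and $\mu_l(A_l)\ge3/4$. Hence, for $y\in\ell_1(L)$,
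\[ \|T^*y\|=\Bigl\|\sum_ly_l\mu_l\Bigr\|\ge\sum_l|y_l|\bigl(\mu_l(A_l)-\mu_l(K\setminus A_l)\bigr)\ge\frac12\|y\|, \]
so $T$ is surjective.

\emph{The operator fixes no copy of $C[0,\omega^\zeta]$.} Assume that a contraction $R\colon C[0,\omega^\zeta]\to C(K)$ satisfies $\|TRf\|\ge d\|f\|$ for some $d>0$. We shall show that $w(B,d/5)\ge\sigma$ whenever $1\le\sigma<\zeta$, contrary to~\eqref{thindef}.

Set $\beta=\omega^\sigma$, and choose an integer $n\ge32/d^2$. Since $\beta^n<\omega^\zeta$, we can restrict $R$ to $C[0,\beta^n]$. By the Hahn--Banach theorem, Lemma~\ref{kernel} applies to this restriction, with $d/4$ in the role of $\eta$ and with measures $\nu_t\in T^*[B_{C(L)^*}]$. We obtain disjoint sets $C_u\subseteq K$, for $u\le\beta$, such that $\{(c,u):c\in C_u\}$ is closed. Moreover, $|\nu_t|(A)\le\sup_l\mu_l(A)$ for each $A\subseteq K$. Thus, for each $u<\beta$, there is $l\in L$ for which the event
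\[ \Omega(l,u)=\{l_B\in C_u\} \]
has probability at least $d/5$.

We claim that if $(l_k,u_k)\to(l,u)$ in $L\times[0,\beta]$, then for all large $k$,
\begin{equation}\label{nested}
l\subseteq l_k\qquad\text{and}\qquad\Omega(l_k,u_k)\subseteq\Omega(l,u).
\end{equation}
The first inclusion holds because $l$ is finite. Suppose that the second fails infinitely often. Along a subsequence, we then find chains $c_k\subseteq l_k$ in $C_{u_k}$ such that $c_k\cap l$ is a fixed chain $c\notin C_u$. Each node outside $l$ is eventually outside $l_k$, so $c_k\to c$. This forces $c\in C_u$, a contradiction which proves the claim. If in addition $u_k\ne u$, then $C_{u_k}\cap C_u=\emptyset$, so \eqref{nested} shows that $(l_k)_B\ne l_B$ on $\Omega(l_k,u_k)$. In other words,
\begin{equation}\label{hit}
B\text{ meets }\ell[l_k\setminus l]\text{ throughout }\Omega(l_k,u_k).
\end{equation}

By \eqref{nested}, the set $Z=\{(l,u):\Prob(\Omega(l,u))\ge d/5\}$ is closed, and hence it projects onto $[0,\beta]$. Being countable and compact, $Z$ is homeomorphic to an ordinal interval. Lemma~\ref{ord}(iii) gives a closed set $Z_0\subseteq Z$ with $Z_0^{(\sigma)}\ne\emptyset$ whose distinct points have distinct second coordinates. We prove the following statement by induction on $\tau$.
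\begin{quote}
Let $(l,u)\in Z_0^{(\tau)}$, and let $F_1>\dots>F_m$, where $m\ge0$, be subsets of $\ell[l]$, each of which $B$ meets throughout $\Omega(l,u)$. Then $(F_1,\dots,F_m)$ is a node of $\mathscr W(B,d/5)$ of rank at least $\tau$.
\end{quote}
The sequence is a node because $(l,u)\in Z$. For $\tau'<\tau$, the point $(l,u)$ is the limit of points $(l_k,u_k)\in Z_0^{(\tau')}$ with $u_k\ne u$. Take $k$ large, and set $F_{m+1}=\ell[l_k\setminus l]$. This set is non-empty by \eqref{hit}, and it lies below $\ell[l]$ because $l_k$ end-extends $l$. By \eqref{nested} and \eqref{hit}, the induction hypothesis applies to $(l_k,u_k)$ and $(F_1,\dots,F_{m+1})$. So this extension has rank at least $\tau'$, which completes the induction. Taking $\tau=\sigma$ and $m=0$, we obtain $w(B,d/5)\ge\sigma$, as required.

\emph{The final statement.} The positive cases were recalled in the introduction; for epsilon numbers, they also follow from Theorem~\ref{main} and Lemma~\ref{E}(iii). Suppose that $\alpha\ge2$ is not an epsilon number. Then $1+\gamma+1\le\alpha$. This is clear when $\gamma$ is finite. When $\gamma$ is infinite, we have $1+\gamma=\gamma\le\omega^\gamma\le\alpha$, and $\gamma=\alpha$ would make $\alpha$ an epsilon number. Hence $\zeta\le\omega^\alpha$, so $C[0,\omega^{\omega^\alpha}]$ contains $C[0,\omega^\zeta]$, and $T$ fixes a copy of neither.
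\end{proof}

\section{Closing remarks}
\noindent
Some restriction on the codomain is necessary for condition (b) of Theorem~\ref{main}. An isometric embedding of $E_\xi$ in a space $\ell_\infty(I)$ satisfies (a), but not (b), since $E_\xi$ contains a complemented copy of $c_0$ and $\ell_\infty(I)$ does not.

Nor can the interval $[0,\lambda]$ be replaced with an arbitrary scattered compact space. The space $K$ of chains in Section~\ref{sec4} can be defined for every ordinal $\rho$, and it is a scattered Eberlein compact space with $K^{(\rho)}\ne\emptyset$. Hence the identity operator on $C(K)$ has Szlenk index greater than $\rho$. However, $C(K)$ is weakly compactly generated, so it contains no copy of $C[0,\omega_1]$, and thus no copy of $E_\xi$ for $\xi>\omega_1$.

For the same reason, the construction of Section~\ref{sec4} leaves the class of ordinal intervals when $\rho$ is uncountable. Theorems~\ref{main} and~\ref{sharp} answer the following question for all epsilon numbers and all countable ordinals; we do not know the answer for the other ordinals, the first of which is $\omega_1+1$.

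\begin{question}
For which ordinals $\alpha$ does every operator $T$ defined on a space $C[0,\lambda]$ with $\Sz(T)>\omega^\alpha$ fix a copy of $E_{\omega^{\omega^\alpha}}$?
\end{question}

\end{document}
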